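\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Vect}{\mathrm{Vect}^\infty}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitesimally rigid actions which are not rigid]{Infinitesimally rigid actions and foliations which are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Weil's local rigidity theorem fails for diffeomorphism groups, even for isometric actions. On every sphere of dimension at least $9$ we construct an action of a finitely presented group by rotations which has trivial first cohomology with coefficients in smooth vector fields, and which can be smoothly deformed to actions that are not topologically conjugate to isometric ones. We also obtain infinitesimally rigid Lie foliations with dense leaves on closed manifolds which are not rigid. In these examples the Laplacian on $1$-cochains is injective but not globally hypoelliptic.
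\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinitesimal rigidity and local rigidity}
Let $\rho$ be a smooth action of a finitely presented group $\Gamma$ on a closed manifold $M$. It is \emph{locally rigid} if every action which is sufficiently $C^\infty$ close to $\rho$ on a finite generating set is smoothly conjugate to $\rho$. It is \emph{deformation rigid} if in every $C^\infty$ family of actions $\{\rho_\tau\}$ with $\rho_0=\rho$, the actions with small $\tau$ are smoothly conjugate to $\rho$. The first property implies the second. The action is \emph{infinitesimally rigid} if
$$H^1(\Gamma,\Vect(M))=0,$$
where $\Gamma$ acts on smooth vector fields through $\rho$.

There are parallel notions for a foliation $\cF$ of a closed manifold, with diffeomorphism of foliations in place of conjugacy. Here infinitesimal rigidity means that $H^1(\cF,\nu\cF)=0$. This is the cohomology of leafwise forms with values in the normal bundle, which carries the Bott connection \cite{He}.

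\subsection{Background: Weil's theorem, tame estimates and hypoellipticity}
The definition of infinitesimal rigidity is modeled on the following result.

\begin{thm}[Weil \cite{We}]
Let $\rho$ be a homomorphism from a finitely generated group $\Gamma$ to a Lie group with Lie algebra $\mathfrak g$. If $H^1(\Gamma,\mathfrak g)=0$, then all homomorphisms close to $\rho$ are conjugate to $\rho$.
\end{thm}

Zimmer carried the notion over to actions on manifolds \cite{Zi}. This led to the first question below, whose history is surveyed in \cite{Fi2}. The second belongs to the deformation theory of foliations begun in \cite{He,Ha1}.

\begin{question}\label{q1}
Is every infinitesimally rigid action locally rigid, or at least deformation rigid? Is this so for isometric actions?
\end{question}

\begin{question}\label{q2}
Is every infinitesimally rigid foliation of a closed manifold rigid? Is this so for Riemannian foliations?
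\end{question}

The known positive results need more than the vanishing of cohomology. Hamilton \cite{Ha1} proved that a foliation is rigid if its deformation complex has tame homotopy operators in degree one. He applied this to Riemannian foliations with compact leaves; see also \cite[Appendix A.2]{Mar}. Infinitesimally rigid Lie foliations with dense leaves were constructed by Geudens and Zeiser \cite{GZ}. For actions there is the following theorem.

\begin{thm}[Fisher--Margulis \cite{FM}]\label{FM}
Isometric actions of discrete groups with property (T) on closed manifolds are locally rigid.
\end{thm}

The work closest to Question \ref{q1} is that of Fisher \cite{Fi1,Fi2}. He announced that an infinitesimally rigid isometric action is locally rigid provided that $H^2(\Gamma,\Vect(M))$ is Hausdorff, and he suggested that this proviso might be superfluous.

A related work is the paper \cite{Da} of Damjanovi\'c on $\R^k$ actions. There, global hypoellipticity of the Laplacian of the action is used to control cohomology and to split cochains, and tame estimates for the splitting lead to a rigidity theorem. Laplacians enter our paper in two ways, the first parallel to \cite{Da}. For an isometric action, global hypoellipticity of the Laplacian on $1$-cochains is exactly what must be added to $H^1=0$ to obtain a tame splitting, so it is the property that a counterexample has to violate. Also, for a group with property (T), the splitting given by its Laplacian expresses averaging over the closure of the group by \emph{finitely many} equations. This allows us to write integral operators into a finite presentation.

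\subsection{Results}
We answer Questions \ref{q1} and \ref{q2} in the negative, in all the forms stated. As far as we know, no counterexample was available even without the isometric or Riemannian assumption.

Theorem \ref{main} gives, for each $n\ge 10$, a finitely presented group acting on $S^{n-1}$ through a dense subgroup of $\SO(n)$, such that the action is infinitesimally rigid and is not deformation rigid. Its second cohomology is not Hausdorff. Thus the proviso in Fisher's criterion is not automatic and cannot be removed. On other manifolds the deformed actions can be taken real analytic and volume preserving. Theorem \ref{main-fol} gives infinitesimally rigid Lie foliations with dense leaves which deform smoothly to foliations not homeomorphic to them.

Section \ref{laplacians} contains the two general facts about Laplacians mentioned above. In Section \ref{construction} we find an averaging operator $T$ which has exponentially small eigenvalues on $C^\infty(S^6)$ and which, for a $3$-adic reason, has no kernel in any representation of $\SO(7)$. We then consider the equations
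$$(T-\|u\|^2)(T-\|v\|^2)u=0,\qquad (T-\|u\|^2)(T-\|v\|^2)v=0.$$
Their linearization at the origin is injective, and yet a smooth path of solutions leaves the origin. Finally we turn these equations into relations of a group. Section \ref{remarks} contains some remarks and the cases which remain open.

That very small eigenvalues destroy global hypoellipticity is an observation of Greenfield and Wallach \cite{GW}. Encoding polynomial equations by group relations is familiar from the study of representation varieties \cite{KM}. We do it by means of the Steinberg relations between elementary matrices.

\section{Preliminaries}

\subsection{Modules and globally hypoelliptic operators}
Let $K$ be a compact Lie group. By a \emph{geometric $K$-module} we mean the Fr\'echet space $V$ of smooth sections of a $K$-equivariant real vector bundle over a closed $K$-manifold. It is also a geometric module for every closed subgroup of $K$. We write
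$$P_Kf=\int_K kf\,dk$$
for the projection onto the space $V^K$ of invariant sections.

Choose invariant metrics and an invariant metric connection. The eigenspaces $V_j$ of $1+\nabla^*\nabla$, with eigenvalues $\nu_j^2$, are finite dimensional and $K$-invariant. The Sobolev norms are given by $\|f\|_r^2=\sum_j\nu_j^{2r}\|f_j\|_0^2$, where $f_j$ is the component of $f$ in $V_j$. The group $K$ acts orthogonally on each completion $W^r$. The intersection of the $W^r$ is $V$, and their union is the space of distributional sections.

Given a homomorphism $\Gamma\to K$, a matrix $A$ over the group ring $\Z[\Gamma]$ acts on tuples of sections. We denote by $A^*$ the transposed matrix with every group element inverted. It is the adjoint of $A$ for each of the Sobolev inner products.

\begin{definition}
The operator $A$ is globally hypoelliptic (GH) if every tuple $c$ of distributional sections for which $Ac$ is smooth is itself smooth. An operator $B$ is tame if there is $s$ such that $\|Bc\|_r\le C_r\|c\|_{r+s}$ for all $r$.
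\end{definition}

\subsection{Cohomology of finitely presented groups}
Let $\Gamma=\langle s_1,\dots,s_m\mid R_1,\dots,R_l\rangle$ and let $V$ be a $\Gamma$-module. A cocycle is a map $z$ from the group to $V$ with $z(\gamma\gamma')=z(\gamma)+\gamma z(\gamma')$. Each $c\in V^m$ determines a unique cocycle $z_c$ on the free group with $z_c(s_i)=c_i$. Put
$$d^0w=(s_iw-w)_{i\le m},\qquad d^1c=(z_c(R_i))_{i\le l}.$$
These operators are matrices over $\Z[\Gamma]$, and
$$H^1(\Gamma,V)=\Ker d^1/\operatorname{Im}d^0.$$
If $V$ is geometric, then $H^2(\Gamma,V)$ is the quotient of a closed subspace of $V^l$ by $\operatorname{Im}d^1$. It is therefore Hausdorff exactly when $\operatorname{Im}d^1$ is closed. The Laplacians in degrees zero and one are
$$L=d^{0*}d^0=\sum_i(2-s_i-s_i^{-1}),\qquad \cL=d^0d^{0*}+d^{1*}d^1.$$

\subsection{Groups of rotations with property (T)}
We use two standard consequences of property (T) for a group $\Lambda$ generated by $s_1,\dots,s_m$; see \cite{BHV}.

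\smallskip
(T1) There is $\kappa>0$ such that $\sum_i\|s_iw-w\|^2\ge\kappa\|w\|^2$ in every orthogonal representation on a Hilbert space without non-zero invariant vectors.

(T2) The first cohomology of $\Lambda$ vanishes for every orthogonal representation on a Hilbert space.

\smallskip
Let $\Lambda_n=\SO(n,\Z[1/5])$. These groups were used by Margulis in \cite{Ma}.

\begin{prop}[\cite{Ma}, \cite{BHV}, \cite{BS}]
For $n\ge5$ the group $\Lambda_n$ is dense in $\SO(n)$, has property (T), and is finitely presented.
\end{prop}

Indeed, $\Lambda_n$ contains the rotation by the angle $\theta_0=\arccos(3/5)$ in each coordinate plane, and $\theta_0/\pi$ is irrational. The other two properties hold because $\Lambda_n$ is a cocompact lattice in $\SO(n,\Q_5)$, which is almost simple of rank $[n/2]\ge2$.

\section{Properties of the Laplacians of an isometric action}\label{laplacians}

\subsection{Closed range and tame estimates}
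The next proposition is a version, for finitely presented groups, of arguments from \cite{GW,Da}; compare also \cite{Fi1}.

\begin{prop}\label{GH}
Let $\Gamma\to K$ be a homomorphism, with $\Gamma$ finitely presented. Let $V$ be a geometric $K$-module with $H^1(\Gamma,V)=0$. Then $\cL$ is injective, and the following are equivalent:

a) $\cL$ is GH;

b) $\cL$ has a tame inverse;

c) $H^2(\Gamma,V)$ is Hausdorff.
\end{prop}

\begin{proof}
If $\cL c=0$, then $d^1c=0$ and $d^{0*}c=0$. So $c$ is a coboundary orthogonal to all coboundaries, and $c=0$. Let $\sigma_j>0$ be the least eigenvalue of $\cL$ on $V_j^m$. Condition b) says that $\sigma_j\ge C\nu_j^{-s}$ for some $C,s>0$, and it clearly implies a).

If b) fails, there are unit vectors $c_i\in V_{j_i}^m$, with $j_i$ increasing, such that $\nu_{j_i}\ge2^i$ and $\|\cL c_i\|_0\le\nu_{j_i}^{-i}$. Then $\sum c_i$ is a non-smooth distribution with smooth image, so a) fails.

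If b) holds, we have the tame splitting
$$\mathrm{Id}=d^0(d^{0*}\cL^{-1})+(\cL^{-1}d^{1*})d^1 .$$
Hence $\operatorname{Im}d^1$ is the fixed space of the continuous operator $d^1\cL^{-1}d^{1*}$, and c) holds.

Finally assume c). The image of $d^0$ is also closed, since it equals $\Ker d^1$. By the open mapping theorem there are $C,s$ such that $\|c\|_0\le C\|d^ic\|_s$ whenever $c$ is $L^2$-orthogonal to $\Ker d^i$, for $i=0,1$. So the non-zero singular values of $d^0$ and $d^1$ on the $j$-th eigenspaces are at least $C^{-1}\nu_j^{-s}$. The eigenvalues of $\cL$ on $V_j^m$ are the squares of these singular values, and b) follows.
\end{proof}

\subsection{Averaging by finitely many equations}
In this subsection $\Lambda$ is a dense subgroup of $K$ which has property (T) and a fixed finite presentation with $m$ generators. The operators $d^0$, $d^1$ and $L$ refer to this presentation, and $V$ is a geometric $K$-module.

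\begin{prop}\label{kazhdan}
The operator $L$ has a continuous inverse on $\Ker P_K\subset V$, and $H^1(\Lambda,V)=0$.
\end{prop}

\begin{proof}
By density, $\Lambda$ has no non-zero invariant vector in the kernel of $P_K$ in $W^r$. On this kernel $L$ is bounded and self-adjoint, and $L\ge\kappa$ by (T1). So it is invertible there. The inverses for different $r$ agree, and they define a continuous inverse on smooth sections.

Let $c\in V^m$ and $d^1c=0$. By (T2), $c=d^0w$ with $w\in W^0$, and we may assume $P_Kw=0$. Since $Lw=d^{0*}c$ is smooth, so is $w$.
\end{proof}

\begin{cor}\label{average}
Let $f,p\in V$. Then $P_Kf=p$ if and only if there is $c\in V^m$ such that
\begin{equation}\label{finite}
d^0p=0,\qquad d^1c=0,\qquad f-p-d^{0*}c=0 .
\end{equation}
In that case $c$ is unique. It equals $d^0L^{-1}(f-P_Kf)$, and so it depends linearly and continuously on $f$.
\end{cor}

\begin{proof}
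Assume \eqref{finite}. The first equation gives $p\in V^K$. Since $P_Kd^{0*}=0$, the third gives $P_Kf=p$. By the second equation and Proposition \ref{kazhdan}, $c=d^0w$ with $P_Kw=0$. Then $Lw=f-P_Kf$, which is the stated formula. Conversely, if $p=P_Kf$, that formula defines a solution of \eqref{finite}.
\end{proof}

\section{Deformations of infinitesimally rigid actions and foliations}\label{construction}

\subsection{Setup and statement of the theorems}\label{setup}
Let $G=\SO(7)$ and let $W=\SO(3,\Z)$, a finite group. We consider a closed manifold $M$, a compact Lie group $K\supset G\times\SO(3)$ acting on it, and a subgroup $\Lambda\subset K$, of one of the following three types.

\smallskip
(i) $M=S^{n-1}$ with $n\ge10$, $K=\SO(n)$ and $\Lambda=\Lambda_n$.

(ii) $M=K=\SO(n)$ with $n\ge10$, acting by left translations, and $\Lambda=\Lambda_n$.

(iii) $M=S^6\times F$, where $F$ is a closed connected manifold with a non-trivial smooth action of $\SL(3,\R)$. Here $K=G\times\SO(3)$ and $\Lambda=\Lambda_7\times W$.

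\smallskip
In (i) and (ii) the subgroup $G\times\SO(3)$ is block diagonal. In each case $\Lambda$ is finitely presented, has property (T), and contains $\Lambda_7\times W$. We give $M$ a $K$-invariant Riemannian metric.

\begin{thm}\label{main}
In each of these cases there are a finitely presented group $\Gamma$, a surjective homomorphism $\Gamma\to\Lambda$, and a $C^\infty$ family $\{\rho_\tau\}_{\tau\in[0,1]}$ of actions of $\Gamma$ on $M$ with the following properties.

a) The action $\rho_0$ is the isometric action given by $\Gamma\to\Lambda\subset K$. For this action $H^1(\Gamma,\Vect(M))=0$.

b) For $\tau>0$, the action $\rho_\tau$ is not topologically conjugate to any isometric action. In particular $\rho_0$ is neither locally rigid nor deformation rigid.

c) For $\rho_0$, the space $H^2(\Gamma,\Vect(M))$ is not Hausdorff, and $\cL$ is injective but not GH.

d) In case (iii), if the action on $F$ is real analytic, then so is each $\rho_\tau$. If it preserves a volume form, then each $\rho_\tau$ preserves the product volume form.
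\end{thm}

The choice $F=S^2$ gives an example of dimension $8$. Both conclusions of d) hold when $F$ is the quotient of $\SL(3,\R)$ by a cocompact lattice.

\begin{thm}\label{main-fol}
For each $n\ge10$ there is a closed manifold with a $C^\infty$ family of foliations $\{\cF_\tau\}_{\tau\in[0,1]}$ such that:

a) $\cF_0$ is a Lie $\mathfrak{so}(n)$-foliation with dense leaves (in particular it is Riemannian), and $H^1(\cF_0,\nu\cF_0)=0$;

b) for $\tau>0$, the foliation $\cF_\tau$ is not Riemannian and is not homeomorphic to $\cF_0$.
\end{thm}

\subsection{An injective operator with exponentially small eigenvalues}
Let $H=\SO(5)\subset G$ act on the coordinates $x_1,\dots,x_5$ of $\R^7$, so that $\Lambda_5\subset\Lambda_7$. Let $g_0\in\Lambda_7$ be the simultaneous rotation by $\theta_0$ in the planes $(x_4,x_6)$ and $(x_5,x_7)$. The ring $\Z[1/5]$ has finite quotient modulo $3^{41}$, so there is $N\ge1$ such that
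\begin{equation}\label{congruence}
g:=g_0^N=1+3^{41}Y,\qquad Y\text{ a matrix over }\Z[1/5].
\end{equation}
Put $\theta=N\theta_0$ and $\eta=|\cos\theta|$. Since $\theta/\pi$ is irrational, $0<\eta<1$. For a geometric $G$-module $V$ define
$$T:V^H\to V^H,\qquad Tf=P_H(gf).$$

Denote by $\Z_{(3)}$ the ring of rational numbers with denominator prime to $3$.

\begin{lem}\label{moments}
Let $r\ge1$, and let $Q$ be a polynomial of degree at most $r$ in the entries of $h\in H$, with coefficients in $\Z_{(3)}$. Then $3^{20r}\int_HQ(h)\,dh\in\Z_{(3)}$.
\end{lem}

\begin{proof}
We use Euler angles. Let $R_j(\phi)$ be the rotation by $\phi$ in the plane $(x_j,x_{j+1})$. Let $\phi_1,\dots,\phi_{n-1}\in\R/2\pi\Z$ be independent, with $\phi_j$ of density proportional to $|\sin\phi|^{j-1}$, and put $R=R_1(\phi_1)\cdots R_{n-1}(\phi_{n-1})$. Then $Re_n$ is uniformly distributed on $S^{n-1}$. Hence the product of $R$ with an independent Haar distributed element of $\SO(n-1)$ is Haar distributed in $\SO(n)$. By induction, Haar measure on $\SO(5)$ is the law of a product of ten plane rotations with independent angles. Each angle has density proportional to $|\sin\phi|^e$ for some integer $0\le e\le3$.

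In these coordinates $Q$ is a $\Z_{(3)}$-linear combination of products of ten factors $\cos^\alpha\phi\,\sin^\beta\phi$, one for each angle, with $\alpha+\beta\le r$ in each factor. The mean of such a factor is zero unless $\alpha$ and $\beta$ are even. If they are even, the beta integral shows that the mean is
$$\frac{1\cdot3\cdots(\alpha-1)\cdot(e+1)(e+3)\cdots(e+\beta-1)}{(e+2)(e+4)\cdots(e+\alpha+\beta)},$$
where empty products equal $1$. The denominator divides $(r+3)!$. The exponent of $3$ in $(r+3)!$ is at most $(r+3)/2\le2r$, and the lemma follows.
\end{proof}

\begin{prop}\label{injective}
For every geometric $G$-module $V$, the operator $T$ is injective on $V^H$.
\end{prop}

\begin{proof}
The projections onto the spaces $V_j$ commute with $P_H$ and $g$, so it is enough to treat finite dimensional representations. Every irreducible representation of $G$ occurs in a tensor power of $\R^7$. We may therefore assume that $V=(\R^7)^{\otimes d}$.

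On $V^H$ the operator $T$ agrees with the operator
$$S=\int_H(hgh^{-1})^{\otimes d}\,dh,$$
which is defined on all of $V$. Expanding the tensor power by means of \eqref{congruence} gives
$$S=\mathrm{Id}+\sum_{\emptyset\ne I\subset\{1,\dots,d\}}3^{41|I|}S_I .$$
Here $S_I$ is the integral of the tensor product which has $hYh^{-1}$ in the places belonging to $I$ and the identity in the others. Since $h^{-1}$ is the transpose of $h$, each entry of $S_I$ in the standard basis is the integral of a polynomial of degree at most $2|I|$ with coefficients in $\Z_{(3)}$. By Lemma \ref{moments}, the entries of $3^{41|I|}S_I$ lie in $3\Z_{(3)}$. So $S$ is a matrix over $\Z_{(3)}$ congruent to the identity modulo $3$, and $\det S\ne0$.
\end{proof}

Now take $V=C^\infty(S^6)$, with $(\lambda f)(x)=f(\lambda^{-1}x)$ for $\lambda\in G$, and use the invariant probability measure on $S^6$. For $k\ge1$ let $\varphi_k$ be the function $\operatorname{Re}\,(x_6+ix_7)^{2k}$ divided by its $L^2$ norm. These functions are $H$-invariant spherical harmonics of distinct degrees $2k$. Thus they are orthonormal, and for each $r$ the norm $\|\varphi_k\|_{C^r}$ grows at most polynomially in $k$.

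\begin{prop}\label{eigen}
We have $T\varphi_k=\eta^{2k}\varphi_k$.
\end{prop}

\begin{proof}
Let $\zeta=x_6+ix_7$ and $\zeta'=x_4+ix_5$. Then $g\zeta=\zeta\cos\theta\pm\zeta'\sin\theta$. The group $H$ fixes $\zeta$ and contains the circle which rotates $\zeta'$. Hence $P_H$ annihilates every term in the binomial expansion of $(g\zeta)^{2k}$ except $(\zeta\cos\theta)^{2k}$. Now take real parts.
\end{proof}

\subsection{A quadratic system and its linear part}\label{system}
Consider the following equations for six functions $u,v,u',v',a,b\in C^\infty(S^6)$:
\begin{equation}\label{sys}
\begin{aligned}
&u\text{ and }v\text{ are $H$-invariant},\\
&P_H(gu)=u'+au,\qquad P_H(gu')=bu',\qquad P_G(u^2)=a,\\
&P_H(gv)=v'+av,\qquad P_H(gv')=bv',\qquad P_G(v^2)=b.
\end{aligned}
\end{equation}
They say that $a$ and $b$ are the constants $\|u\|_0^2$ and $\|v\|_0^2$, that $u'=(T-a)u$ and $v'=(T-a)v$, and that
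\begin{equation}\label{reduced}
(T-b)(T-a)u=0,\qquad (T-b)(T-a)v=0.
\end{equation}

We now remove the integrals from \eqref{sys}. Fix finite presentations of $\Lambda_5$ and $\Lambda_7$. Replace the first line by $d^0u=d^0v=0$, where $d^0$ belongs to $\Lambda_5$. Each of the other six equations has the form $P_Hf=p$ or $P_Gf=p$. Replace it by the equations \eqref{finite} for $\Lambda_5$ or $\Lambda_7$ respectively, with a new unknown tuple $c$ each time.

List all the unknown functions as $f_1,\dots,f_q$, with $f_1=u$. Since $\Lambda_7$ acts by ring automorphisms, we have obtained a finite system
\begin{equation}\label{Phi}
\Phi_i(f_1,\dots,f_q)=0,\qquad i=1,\dots,l,
\end{equation}
in which each $\Phi_i$ is a finite sum of terms of the two kinds
\begin{equation}\label{terms}
\pm\lambda f_j,\qquad \pm(\lambda f_j)(\lambda'f_{j'}),\qquad \lambda,\lambda'\in\Lambda_7 .
\end{equation}
Deleting the terms of the second kind leaves a linear system $Af=0$, where $A$ is an $l\times q$ matrix over $\Z[\Lambda_7]$. This linear system makes sense in every geometric $G$-module.

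\begin{prop}\label{linear}
For every geometric $G$-module $V$, the map $A:V^q\to V^l$ is injective.
\end{prop}

\begin{proof}
The linear part of each block \eqref{finite} is the same block with $f$ and $p$ replaced by their linear parts. By Corollary \ref{average}, an element of $\Ker A$ therefore satisfies $u,v\in V^H$, $a=b=0$, and
$$P_H(gu)=u',\quad P_H(gu')=0,\quad P_H(gv)=v',\quad P_H(gv')=0 .$$
Thus $u',v'\in V^H$ and $Tu'=Tv'=0$. Proposition \ref{injective} gives $u'=v'=0$, and then $u=v=0$. The six tuples $c$ vanish by the uniqueness statement in Corollary \ref{average}.
\end{proof}

\subsection{A smooth path of solutions}
Equations \eqref{reduced} have two factors for the following reason. As long as one of $a,b$ stays at a suitable eigenvalue of $T$, the other is free to move. So $a$ and $b$ can take turns in moving down the spectrum.

\begin{prop}\label{path}
There is a family $f^\tau=(f_1^\tau,\dots,f_q^\tau)$, $\tau\in[0,1]$, of solutions of \eqref{Phi} which is smooth on $[0,1]\times S^6$, such that $f^0=0$ and $f_1^\tau\not\equiv0$ for $\tau>0$. For fixed $\tau$, each $f_j^\tau$ is the restriction of a polynomial.
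\end{prop}

\begin{proof}
Fix a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $k\ge1$, parametrize the interval $[\frac1{k+1},\frac1k]$ affinely by $\sigma\in[0,2]$, with $\sigma=0$ at $\tau=\frac1k$. We define a function $\psi$ and positive numbers $\alpha_1,\alpha_2$ depending on $\sigma$. Put $\alpha_2=\eta^{k+1}$ throughout. For $\sigma\in[0,1]$ put
$$\psi=\cos\big(\tfrac\pi2\beta(\sigma)\big)\varphi_k+\sin\big(\tfrac\pi2\beta(\sigma)\big)\varphi_{k+1},\qquad \alpha_1=\eta^k .$$
For $\sigma\in[1,2]$ put
$$\psi=\varphi_{k+1},\qquad \alpha_1=(1-\beta(\sigma-1))\,\eta^k+\beta(\sigma-1)\,\eta^{k+2}.$$
In both ranges $\|\psi\|_0=1$, and Proposition \ref{eigen} gives
$$(T-\alpha_1^2)(T-\alpha_2^2)\psi=0.$$
Let $(u,v)=(\alpha_1\psi,\alpha_2\psi)$ if $k$ is odd, and $(u,v)=(\alpha_2\psi,\alpha_1\psi)$ if $k$ is even. Then \eqref{reduced} holds with $a=\|u\|_0^2$ and $b=\|v\|_0^2$, and $u\not\equiv0$.

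At the end of the $k$-th interval $(\alpha_1,\alpha_2,\psi)=(\eta^{k+2},\eta^{k+1},\varphi_{k+1})$. At the start of the next one this triple is $(\eta^{k+1},\eta^{k+2},\varphi_{k+1})$. Since the parity changes, the two definitions of $(u,v)$ agree. The pair is constant in $\tau$ near all junctions, so it is smooth for $\tau\in(0,1]$.

On the $k$-th interval, any given derivative of $u$ or $v$ in $(\tau,x)$ is bounded by $\eta^k$ times a polynomial in $k$. Hence all derivatives tend to zero uniformly as $\tau\to0$, and the pair extends smoothly by zero to $\tau=0$.

The remaining unknowns $a,b,u',v'$ and the tuples $c$ are given by \eqref{sys} and Corollary \ref{average}. They are obtained from $u$ and $v$ by taking products and applying continuous linear operators. So they also form smooth families which vanish at $\tau=0$. The operators involved preserve each space of spherical harmonics, which gives the last assertion.
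\end{proof}

\subsection{The group and its first cohomology}
For $i\ne j$ let $E_{ij}(s)\in\SL(3,\R)$ be the elementary matrix with $s$ in position $(i,j)$. With the convention $[x,y]=xyx^{-1}y^{-1}$,
\begin{equation}\label{steinberg}
E_{12}(s)E_{12}(s')=E_{12}(s+s'),\qquad [E_{13}(s),E_{32}(s')]=E_{12}(ss').
\end{equation}
Let $w_{ij}\in W$ be the rotation which takes $e_1$ to $e_i$ and $e_2$ to $e_j$. Then
\begin{equation}\label{weyl}
w_{ij}E_{12}(s)w_{ij}^{-1}=E_{ij}(s).
\end{equation}

Let $\widetilde\Gamma$ be the free product of $\Lambda$ with the free group on $t_1,\dots,t_q$, and write ${}^\lambda t=\lambda t\lambda^{-1}$. To the two kinds of terms in \eqref{terms} we assign respectively the elements
$$({}^\lambda t_j)^{\pm1},\qquad [\,{}^{w_{13}\lambda}t_j,\ {}^{w_{32}\lambda'}t_{j'}\,]^{\pm1}$$
of $\widetilde\Gamma$. Let $R_i$ be the product, in any fixed order, of the elements assigned to the terms of $\Phi_i$. We define
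$$\Gamma=\widetilde\Gamma/\langle\!\langle R_1,\dots,R_l\rangle\!\rangle .$$
This group is finitely presented. The retraction $\widetilde\Gamma\to\Lambda$ which kills the $t_j$ also kills the $R_i$. So it induces a surjection $\Gamma\to\Lambda$.

\begin{prop}\label{H1}
For every geometric $K$-module $V$ we have $H^1(\Gamma,V)=0$.
\end{prop}

\begin{proof}
Let $z$ be a cocycle on $\widetilde\Gamma$. The kernel of $\widetilde\Gamma\to\Lambda$ acts trivially on $V$. On this kernel $z$ is therefore a homomorphism to $V$, and $z({}^\lambda t)=\lambda z(t)$. In particular $z$ vanishes on the commutators which occur in the $R_i$, and
\begin{equation}\label{fox}
(z(R_i))_{i\le l}=A\,(z(t_j))_{j\le q}.
\end{equation}
If $z$ comes from $\Gamma$, the left side is zero. Proposition \ref{linear} then gives $z(t_j)=0$ for all $j$.

By Proposition \ref{kazhdan}, applied to the closure of $\Lambda$, there is $w\in V$ with $z(\lambda)=\lambda w-w$ for all $\lambda\in\Lambda$. The same formula holds for the $t_j$, where both sides vanish. Hence it holds on $\Gamma$.
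\end{proof}

\subsection{Proof of Theorem \ref{main}}
In each case $M$ has a $G\times\SO(3)$-invariant open subset which is equivariantly a product
$$U=X\times F\times Z.$$
Here $X$ is a compact $G$-manifold with an equivariant map $\pi:X\to S^6$. The closed manifold $F$ has a non-trivial action of $\SL(3,\R)$ which extends the action of $\SO(3)$. On the manifold $Z$ both groups act trivially.

In case (i), let $U$ consist of the unit vectors in $\R^7\times\R^3\times\R^{n-10}$ whose first two components are non-zero. Then $X=S^6$, and $F=S^2$ is the space of rays in $\R^3$. In case (ii) the action of $G\times\SO(3)$ is free, and $U$ is a local trivialization of the resulting principal bundle. Then $X=G$ and $\pi(x)=xe_1$. The factor $F=\SO(3)$ is the quotient of $\SL(3,\R)$ by the upper triangular matrices with positive diagonal. In case (iii), $U=M$ and $Z$ is a point.

Choose a smooth compactly supported function $\chi:Z\to[0,1]$ which takes the value $1$ at some point $s_0$. Let $\rho_\tau$ be the given isometric action on $\Lambda$. Using Proposition \ref{path}, put
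\begin{equation}\label{action}
\rho_\tau(t_j)(x,y,s)=\Big(x,\ E_{12}\big(f_j^{\tau\chi(s)}(\pi x)\big)\,y,\ s\Big)
\end{equation}
on $U$, and let $\rho_\tau(t_j)$ be the identity outside $U$. Since $f^0=0$, the map \eqref{action} is the identity outside the compact set $X\times F\times\operatorname{supp}\chi$. Its inverse is obtained by changing the sign of $f_j$. We thus have a smooth family of actions of $\widetilde\Gamma$ on $M$, with $\rho_0(t_j)=\mathrm{Id}$.

Conjugating \eqref{action} by $\lambda\in\Lambda_7$ replaces $f_j$ by $\lambda f_j$. By \eqref{weyl}, conjugating by $w_{13}$ or $w_{32}$ replaces $E_{12}$ by $E_{13}$ or $E_{32}$. So \eqref{steinberg} gives
$$\rho_\tau(R_i)(x,y,s)=\Big(x,\ E_{12}\big(\Phi_i(f^{\tau\chi(s)})(\pi x)\big)\,y,\ s\Big)=(x,y,s).$$
The complement of $U$ is invariant under $\Lambda_7\times W$, so $\rho_\tau(R_i)$ is the identity there too. Hence each $\rho_\tau$ is an action of $\Gamma$.

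\smallskip
\emph{Proof of part a).} This is Proposition \ref{H1} for $V=\Vect(M)$.

\smallskip
\emph{Proof of part b).} Let $\tau>0$, and choose $x\in X$ with $\delta=f_1^\tau(\pi x)\ne0$. The element $\gamma=t_1\cdot{}^{w_{21}}t_1$ preserves $\{x\}\times F\times\{s_0\}$ and acts on it by the matrix $h=E_{12}(\delta)E_{21}(\delta)$. The upper $2\times2$ block of $h$ has determinant $1$ and trace $2+\delta^2$, so $h$ has eigenvalues $\mu>1>\mu^{-1}$. Consequently there is a unipotent matrix $h'\ne1$ with $h^jh'h^{-j}\to1$ as $j\to\infty$.

The group $\SL(3,\R)$ is simple, so it acts faithfully on $F$. Choose $y$ with $h'y\ne y$. Since $F$ is compact, the distance between $h^jy$ and $h^jh'y=(h^jh'h^{-j})h^jy$ tends to zero. Thus $\rho_\tau(\gamma)$ has two distinct points with asymptotic orbits. On a compact manifold this property is invariant under topological conjugacy, and no isometry has it.

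\smallskip
\emph{Proof of part c).} By Proposition \ref{GH} it suffices to show that $\operatorname{Im}d^1$ is not closed. We use the presentation of $\Gamma$ obtained by adding the $t_j$ and the $R_i$ to a finite presentation of $\Lambda$.

Define $f^{(k)}\in C^\infty(S^6)^q$ as follows. Take $u=\eta^{-2k}\varphi_k$ and $u'=\varphi_k$. In the two blocks \eqref{finite} with $f=gu$ and $f=gu'$, take $c=d^0L^{-1}(f-P_Hf)$. Let all the other unknowns be zero. The only non-zero component of $Af^{(k)}$ is then $P_H(gu')=\eta^{2k}\varphi_k$. So $Af^{(k)}\to0$ in $C^\infty$.

Fix a vector field $\xi\not\equiv0$ on $F$. The formula $Jf=\chi(s)f(\pi x)\xi(y)$ defines a continuous $G$-equivariant map $J:C^\infty(S^6)\to\Vect(M)$, and $\|Jf\|_{C^0}\ge C\|f\|_{C^0}$ with $C>0$. Let $z_k$ be the $1$-cochain which is zero on the generators of $\Lambda$ and equals $Jf_j^{(k)}$ on $t_j$. By \eqref{fox}, $d^1z_k\to0$.

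If $\operatorname{Im}d^1$ were closed, the open mapping theorem would give cocycles $z_k'$ with $z_k-z_k'\to0$. But every cocycle vanishes at $t_1$, while
$$\|z_k(t_1)\|_{C^0}\ge C\eta^{-2k}\to\infty.$$
This is a contradiction.

\smallskip
\emph{Proof of part d).} In case (iii) the maps \eqref{action} preserve each fiber $\{x\}\times F$ and act on it by an element of $\SL(3,\R)$. By Proposition \ref{path} this element depends polynomially on $x$. Both assertions follow. \qed

\subsection{Proof of Theorem \ref{main-fol}}
We pass from actions to foliations by the usual suspension construction; compare \cite{GZ}. Take $\Gamma$ and $\rho_\tau$ from case (ii), so that $M=\SO(n)$. Since $\Gamma$ is finitely presented, it is the fundamental group of a closed connected $4$-manifold $B$. Let $\widetilde B$ be the universal cover. The quotient of $\widetilde B\times M\times[0,1]$ by the action
$$\gamma(b,p,\tau)=(\gamma b,\rho_\tau(\gamma)p,\tau)$$
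is compact and submerses onto $[0,1]$. By Ehresmann's theorem it is a product $N\times[0,1]$. The images of the sets $\widetilde B\times\{p\}\times\{\tau\}$ define a smooth family of foliations $\cF_\tau$ of the closed manifold $N$. The action $\rho_0$ is by left translations through a dense subgroup, so $\cF_0$ is a Lie $\mathfrak{so}(n)$-foliation with dense leaves.

A closed leafwise $1$-form with values in $\nu\cF_0$ lifts to a $\Gamma$-equivariant closed $1$-form $\omega$ on $\widetilde B$ with values in $\Vect(M)$. Integration from a base point gives a smooth map $\Xi:\widetilde B\to\Vect(M)$ with $d\Xi=\omega$. Put $(\gamma\Xi)(b)=\rho_0(\gamma)_*\Xi(\gamma^{-1}b)$. Then $\gamma\Xi-\Xi$ is constant on $\widetilde B$, and as a function of $\gamma$ it is a cocycle with values in $\Vect(M)$. By Theorem \ref{main} a), it equals $\gamma\Xi_0-\Xi_0$ for some $\Xi_0\in\Vect(M)$. Hence $\Xi-\Xi_0$ descends to a primitive on $N$. This proves that $H^1(\cF_0,\nu\cF_0)=0$.

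Now let $\tau>0$. A holonomy invariant transverse metric for $\cF_\tau$ would restrict to a $\rho_\tau$-invariant Riemannian metric on a fiber $M$. This is excluded by Theorem \ref{main} b), so $\cF_\tau$ is not Riemannian.

Finally, the holonomy group of the leaf through $p\in M$ consists of the germs at $p$ of those maps $\rho_\tau(\gamma)$ which fix $p$. For $\cF_0$ all these groups are trivial. For $\tau>0$ the fixed set of $\rho_\tau(t_1)$ is closed, non-empty and different from $M$. Since $M$ is connected, this set has a boundary point, and there the germ of $\rho_\tau(t_1)$ is non-trivial. Triviality of holonomy is preserved by homeomorphisms of foliations, so $\cF_\tau$ is not homeomorphic to $\cF_0$. \qed

\section{Further remarks}\label{remarks}

\subsection{Other coefficients and other structures}
Proposition \ref{H1} applies to every geometric module. So the actions $\rho_0$ also have trivial first cohomology with coefficients in functions, in all tensor fields, and in all finite dimensional representations of $K$. Adding these conditions to infinitesimal rigidity would not give a valid criterion. The examples are consistent with Theorem \ref{FM}: the action of $\Lambda$ is not deformed, and $\Gamma$ does not have property (T).

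Suspending the example on $S^6\times S^2$ gives an infinitesimally rigid Riemannian foliation of codimension $8$ on a closed $12$-manifold which deforms smoothly to non-Riemannian foliations.

For the tangent Lie algebroid of a foliation, the second deformation cohomology of Crainic and Moerdijk is $H^1(\cF,\nu\cF)$ \cite{CM}. Hence Theorem \ref{main-fol} also gives a Lie algebroid over a closed manifold which has a non-trivial deformation although its second deformation cohomology vanishes.

\subsection{Faithful actions and low dimensions}
The action $\rho_0$ has a large kernel, and the deformation is carried by that kernel. Our construction therefore does not decide the following.

\begin{question}
Is every faithful, infinitesimally rigid isometric action of a finitely presented group locally rigid?
\end{question}

The method also needs a proper closed subgroup of positive dimension in $K$ whose averaging operator is described by finitely many equations. It gives no information on groups of rotations of $S^2$. We do not know whether infinitesimal rigidity forces $\cL$ to be GH in that case.

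\end{document}
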